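\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\indent Theorem}[section]
\newtheorem{defn}[theorem]{\indent Definition}
\newtheorem{prop}[theorem]{\indent Proposition}
\newtheorem{lemma}[theorem]{\indent Lemma}
\newtheorem{remark}{\indent Remark}[section]
\newtheorem{case}{\indent Case}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cor}{\operatorname{cor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip Step #1.}

\begin{document}

\begin{center}
{\bf ALMOST ALL $p$-GROUPS WITH AN ABELIAN SUBGROUP\\
OF INDEX $p$ HAVE NO GENERIC POLYNOMIAL OVER $\Q$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract.} For a finite group $G$ and a field $K$, let $K(G)$ be the field of invariants of the regular representation. When $K$ is infinite, $G$ has a generic polynomial over $K$ exactly when $K(G)$ is retract rational. Let $p$ be an odd prime and $G$ a $p$-group with an abelian subgroup of index $p$. By a theorem of Kang, $K(G)$ is retract rational if $K$ contains enough roots of unity. We prove that over $\Q$ the opposite is the rule. Among these groups of order $p^n$, the proportion having a generic polynomial over $\Q$ tends to zero exponentially with $n$. The same is true over every field $K$ of characteristic different from $p$ with $\zeta_{p^2}\notin K(\zeta_p)$, and for $p\ge5$ this condition on $K$ is necessary. We also determine for which semisimple matrices $\Lambda$ the group $(\Z/p^2)^r\rtimes\langle\sigma\rangle$, with $\sigma$ acting as $1+p\Lambda$, has a generic polynomial. The obstruction is an unramified class of degree three, which we detect on the abelian subgroup.

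\section{Introduction}

A finite group $G$ permutes the variables of $K(x_g:g\in G)$ by left translation. We write $K(G)$ for the subfield of invariants. Noether asked whether $K(G)$ is purely transcendental over $K$, with the aim of parametrizing all Galois extensions with group $G$. Saltman isolated the weaker property which this aim requires.

\begin{defn}[\cite{Sa3}]\rm
A finitely generated extension $L/K$ is {\it retract rational} if $L$ is the field of fractions of a $K$-algebra which is a retract of $K[X_1,\ldots,X_n][1/f]$ for some $n$ and some polynomial $f\neq0$.
\end{defn}

Rational and stably rational extensions are retract rational. For infinite $K$, retract rationality of $K(G)$ is equivalent to the existence of a generic polynomial for $G$ over $K$ \cite{Sa1,Sa3,DM}. The basic existence theorems concern groups with a large abelian normal subgroup.

\begin{theorem}[Saltman \cite{Sa1}]\label{t:sa}
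If $G$ is abelian of odd order, then $K(G)$ is retract rational over every infinite field $K$.
\end{theorem}

\begin{theorem}[Kang {\cite[Theorem 1.12]{Ka1}}]\label{t:ka1}
Let $G=A\rtimes C$, with $A$ abelian of exponent $e$ and $C$ cyclic of order $m$. Suppose that $em$ is invertible in $K$, that $K(\zeta_e)/K$ and $K(\zeta_m)/K$ are cyclic, and that $m$ is prime to $[K(\zeta_e):K]$. Then $K(G)$ is retract rational over $K$.
\end{theorem}

\begin{theorem}[Kang \cite{Ka2}]\label{t:ka2}
Suppose that $G$ has an abelian normal subgroup with cyclic quotient, and that $K$ is infinite and contains a primitive root of unity whose order is the exponent of $G$. Then $K(G)$ is retract rational over $K$.
\end{theorem}

In \cite{Ka1} the case of $p$-groups is singled out as the main problem. Theorem \ref{t:ka1} gives generic polynomials over $\Q$ for the $p$-groups $A\rtimes C$ of odd order with $A$ elementary. The natural next question is what happens over $\Q$ for general $A$, to begin with when $A$ has index $p$.

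By Theorem \ref{t:ka2}, the counter-examples over algebraically closed fields \cite{Sa2,Pe,HKY} have no bearing on this question. The classical counter-examples over $\Q$ have even order: they are the cyclic group of order $8$ \cite{Sa1} and Serre's example, the quaternion group of order $16$ \cite{GMS}. For $G$ of odd order, Grunwald problems over $\Q$ are solvable \cite{Ne} and the unramified Brauer group of $\Q(G)$ consists of constants \cite{CT}. The closest earlier result is due to Demarche \cite{De}. He found a group of order $p^6$, which has an abelian subgroup of index $p$, with a non-constant unramified Brauer class over $\Q(\zeta_p)$.

We will show that the groups with a generic polynomial are the exceptional ones. Throughout, $p$ is an odd prime, and we consider the following condition on a field $K$:
\begin{equation}\tag{$*$}
\operatorname{char}K\ne p\quad\text{and}\quad\zeta_{p^2}\notin K(\zeta_p).
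\end{equation}
It holds for $\Q$ and $\Q(\zeta_p)$. A given number field satisfies it for all but finitely many $p$.

\begin{theorem}\label{t:main}
Let $\mathcal G_n$ be the set of isomorphism classes of groups of order $p^n$ having an abelian subgroup of index $p$.

{\rm (1)} There is a constant $c<1$, depending only on $p$, with the following property. For large $n$ and for all $G\in\mathcal G_n$ with at most $c^n|\mathcal G_n|$ exceptions, $K(G)$ is not retract rational over any field $K$ satisfying $(*)$. In particular, these groups have no generic polynomial over $\Q$, and Noether's problem for them has a negative answer over $\Q(\zeta_p)$. If $p\ge5$, any $c>\max\{2,p^{1/3}\}/\sqrt p$ will do.

{\rm (2)} If $p\ge5$, $\operatorname{char}K\neq p$ and $\zeta_{p^2}\in K(\zeta_p)$, then the proportion of $G\in\mathcal G_n$ with $K(G)$ retract rational is bounded away from $0$.
\end{theorem}

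For $\Lambda\in M_r(\F_p)$, let $A_\Lambda$ be the group $(\Z/p^2)^r$, on which an element $\sigma$ of order $p$ acts as $1+p\Lambda$. Put $G_\Lambda=A_\Lambda\rtimes\langle\sigma\rangle$.

\begin{theorem}\label{t:lambda}
Let $K$ be an infinite field satisfying $(*)$ and let $\Lambda$ be semisimple. Then $K(G_\Lambda)$ is retract rational over $K$ if and only if all the eigenvalues of $\Lambda$ lie in $\F_p$.
\end{theorem}

Thus the coprimality hypothesis of Theorem \ref{t:ka1} is needed already for $m=p$ and $|G|=p^5$. The negative assertions of Theorems \ref{t:main} and \ref{t:lambda} come from the following result.

\begin{theorem}\label{t:module}
Let $G$ be a $p$-group, $A$ an abelian subgroup of index $p$, and $\sigma\in G\setminus A$. Write $A$ additively, and let $D=\sigma-1$ and $N=1+\sigma+\cdots+\sigma^{p-1}$ act on it. Assume that one of the following holds:

{\rm (i)} the module $A$ has a direct summand $A_\Lambda$ such that some eigenvalue of $\Lambda$ is not in $\F_p$;

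{\rm (ii)} $p=3$, and there are $g,g_1,g_2\in A$ with
\[
Ng=D^2g_1,\qquad D^3g=N^3g_2,\qquad D^2g\notin NA+D^3A.
\]
Then $K(G)$ is not retract rational over any field $K$ satisfying $(*)$.
\end{theorem}

The proof uses unramified cohomology in degree three \cite{CTO}. Each class $\eta\in H^3(G,\F_p)$ has an inflation $\eta_{\gen}\in H^3(K(G),\F_p)$. We construct classes whose inflation is unramified, and the difficulty is to see that it is not zero. Our classes become zero in the Galois cohomology of $K(A)$. Nevertheless they can be detected in the group cohomology of $A$, by the following criterion.

Let $\lambda\in\Hom(A,\Q/\Z)=H^2(A,\Z)$ have order $p^e>1$. Let $x_\lambda\in H^1(A,\F_p)$ be the character $p^{e-1}\lambda$, and let $y_\lambda\in H^2(A,\F_p)$ be the reduction of $\lambda$. Put $\theta_\lambda=x_\lambda y_\lambda$ and $\theta_0=0$. Call $\lambda$ {\it stable} if $\sigma\lambda$ is a multiple of $\lambda$.

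\begin{theorem}\label{t:nonzero}
Let $G$ be a $p$-group with an abelian subgroup $A$ of index $p$, and let $K$ satisfy $(*)$. Let $Q\subset H^3(A,\F_p)$ be the subspace spanned by the classes $N\theta_\lambda$ for all $\lambda$ and the classes $\theta_\lambda$ for stable $\lambda$. If $\eta\in H^3(G,\F_p)$ and $\eta|_A\notin Q$, then $\eta_{\gen}\ne0$.
\end{theorem}

The use of second Chern classes to control the kernel of inflation in degree three is due to Saltman \cite{Sa4} and Peyre \cite{Pe}. That arithmetic unramified classes reflect a failure of Galois descent for cycles of codimension two is exploited in \cite{Pi}. The component of a Chern class which we use appears, over finite fields, in Quillen's work \cite{Qu}. The enumeration in Theorem \ref{t:main} rests on the classification of modules by Nazarova and Roiter \cite{NR,NRSB}.

We do not obtain a criterion for every group in $\mathcal G_n$. For instance, we leave open the case of $G_\Lambda$ with $\Lambda$ a Jordan block of size at least two. Nor do we settle the question of \cite{Ka1} on the rationality of $K(G)$ for groups of exponent $p$ and order $p^3$ or $p^4$.

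Section 2 deals with unramified classes, and Section 3 collects what we need about modules. Theorem \ref{t:nonzero} is proved in Section 4, Theorems \ref{t:lambda} and \ref{t:module} in Section 5, and Theorem \ref{t:main} in Section 6.

\medskip
Notations and terminology. Cohomology has coefficients in $\F_p$ unless others are indicated, and cup products are written by juxtaposition. We identify $\F_p$ with $\frac1p\Z/\Z$. The Bockstein map is $\beta$, and $\tilde\beta$ is the integral Bockstein map. The absolute Galois group of a field $F$ is $\Gamma_F$, and homomorphisms defined on it are continuous. A {\it module} is a module over $\Z_p[C]$, where $\Z_p$ is the ring of $p$-adic integers and $C=\langle\sigma\rangle$ has order $p$.

\section{Unramified classes}

Retract rationality of $K(G)$ is preserved when $K$ is enlarged, and so is the vanishing of $\eta_{\gen}$. To prove Theorems \ref{t:module} and \ref{t:nonzero} we may therefore replace $K$ by the perfect closure of $K(\zeta_p)(T)$, with $T$ an indeterminate. In this section and in the proofs of those two theorems, {\it $K$ is infinite and perfect, $\zeta_p\in K$, and $\zeta_{p^2}\notin K$.} We identify $\mu_p$ with $\F_p$.

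Let $\chi:\Gamma_K\to1+p\Z_p$ be the cyclotomic character. Write $\chi\equiv1+p\delta \pmod{p^2}$, so that $0\neq\delta\in H^1(K)$. On any $K$-scheme, the connecting map of the sequence $0\to\F_p\to\mu_{p^2}^{\otimes j}\to\F_p\to0$ is
\[
\beta_j(\xi)=\beta\xi+j\delta\xi .
\]
For a field $F\supset K$, Kummer theory shows that $\beta_1$ vanishes on $H^1(F)$. By \cite{MS}, cup products span $H^2(F)$. Hence
\begin{equation}\label{e:bock}
\beta\xi=-\delta\xi\quad(\xi\in H^1(F)),\qquad\beta\xi=-2\delta\xi\quad(\xi\in H^2(F)).
\end{equation}

\begin{lemma}\label{l:theta}
Let $A$ be an abelian $p$-group, $F\supset K$ a field and $\rho:\Gamma_F\to A$ a homomorphism. Then $\rho^*\theta_\lambda=0$ for every $\lambda$.
\end{lemma}

{\it Proof}. We may suppose that $A\ne0$ is cyclic and $\lambda$ is faithful. Let $B\subset A$ have order $p$. The corestriction $H^3(B)\to H^3(A)$ is an isomorphism, so $\theta_\lambda$ is a multiple of $\cor(u\,\beta u)$ for some $u\in H^1(B)$. By the double coset formula, $\rho^*\theta_\lambda$ is a combination of corestrictions of classes $\xi\,\beta\xi$, with $\xi\in H^1(F')$ and $F'/F$ finite. These classes vanish by (\ref{e:bock}).\qed

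By a {\it local homomorphism} to a $p$-group $G$ we mean a homomorphism $\rho:\Gamma_F\to G$, where $F\supset K$ is complete for a discrete valuation trivial on $K$. It is tamely ramified. So the image of inertia is a cyclic group $\langle h\rangle$, and
\begin{equation}\label{e:tame}
\rho(\gamma)\,h\,\rho(\gamma)^{-1}=h^{\chi(\gamma)}\qquad(\gamma\in\Gamma_F).
\end{equation}

\begin{defn}\rm
A class $\eta\in H^3(G)$ is {\it unramified} if $\rho^*\eta$ has residue zero for every local homomorphism $\rho$ to $G$.
\end{defn}

The residue is certainly zero when $h=1$. The pull-back of an unramified class along a homomorphism of $p$-groups is unramified.

\begin{prop}\label{p:obs}
If $\eta\in H^3(G)$ is unramified and $\eta_{\gen}\ne0$, then $K(G)$ is not retract rational over $K$.
\end{prop}

{\it Proof}. The class $\eta_{\gen}$ has residue zero at all discrete valuations of $K(G)$ trivial on $K$. In a retract rational extension such a class comes from $H^3(K)$ \cite[Proposition 2.15]{Me}. But $\eta_{\gen}$ vanishes in $K(x_g:g\in G)$, and $H^3(K)$ injects into the cohomology of that field. So retract rationality would give $\eta_{\gen}=0$.\qed

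\section{Generalities}

In $\Z_p[C]$ we have $ND=0$, and $N$ and $D$ generate the maximal ideal. There are two standard ways to build finite modules.

Let $w_1\cdots w_{m-1}$ be a word in the letters $N$, $D$. Its {\it string module} has generators $e_1,\ldots,e_m$ and relations
\begin{equation}\label{e:string}
Ne_i=e_{i+1}\ \text{ if }w_i=N,\qquad De_{i+1}=e_i\ \text{ if }w_i=D,
\end{equation}
together with $Ne_j=0$ and $De_j=0$ whenever these products are not prescribed by (\ref{e:string}). Its order is $p^m$.

Let $w_1\cdots w_m$ be a word containing both letters. Let $\Phi$ lift an invertible $d\times d$ matrix over $\F_p$ which is the companion matrix of a power of an irreducible polynomial. The {\it band module} of these data is given by the same relations, where now $e_1,\ldots,e_m$ are rows of $d$ generators and $e_{m+1}$ stands for $e_1\Phi$. Its order is $p^{md}$. We call $m$ its period.

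\begin{theorem}[Nazarova and Roiter \cite{NR}; see \cite{NRSB,Le}]\label{t:nr}
Every indecomposable finite module is isomorphic to a string module or to a band module. Different words give non-isomorphic string modules.
\end{theorem}

On a band module of period $2$ we have $D^2=N^2=0$. Then $ND=0$ gives $pD=0$ and $N=p$. So this module is $A_\Lambda$ for an invertible matrix $\Lambda$.

\begin{lemma}\label{l:h2}
The group $H^2(C,M)=M^\sigma/NM$ has order at most $p$ for a string module $M$, and is zero for a band module.
\end{lemma}

{\it Proof}. Take $d=1$ for a string module. Suitably ordered, the generators give a composition series of $M$. Hence a submodule containing $j$ of the rows $e_i$ has order at least $p^{jd}$. If the word has $a$ letters $N$ and $b$ letters $D$, then $|NM|\ge p^{ad}$ and $|DM|\ge p^{bd}$. Now use $|M^\sigma/NM|=|M|/(|DM|\,|NM|)$.\qed

\begin{lemma}\label{l:count}
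Let $\mathcal I$ be a set of isomorphism classes of indecomposable modules. Suppose that $O(R^n)$ of them have order $p^n$, where $R\geq1$. Consider the pairs $(A,\varepsilon)$ in which $A$ is a direct sum of members of $\mathcal I$, $|A|=p^n$, and $\varepsilon\in H^2(C,A)$. For every $R'>R$, the number of isomorphism classes of such pairs is $O(R'^{\,n})$.
\end{lemma}

{\it Proof}. By Lemma \ref{l:h2}, $GL_j(\Z_p)$ has at most two orbits on $H^2(C,M^j)$ for each $M\in\mathcal I$. So the number in question is at most the coefficient of $z^n$ in
\[
\prod_{M\in\mathcal I}\bigl(1+2z^{\ell(M)}+2z^{2\ell(M)}+\cdots\bigr),\qquad |M|=p^{\ell(M)} .
\]
This product converges for $0<z<1/R$.\qed

Every group in $\mathcal G_{n+1}$ is the extension defined by a pair $(A,\varepsilon)$ with $|A|=p^n$.

\section{Proof of Theorem \ref{t:nonzero}}

Let $V$ be the sum of three copies of the regular representation of $G$. Let $V^\circ$ be the open set where $G$ acts freely; its complement has codimension at least $3$. Put $U=V^\circ/G$, and write $\eta$ also for the class induced in $H^3(U)$. We assume that $\eta_{\gen}=0$ and prove that $\eta|_A\in Q$.

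\step{1} {\it The class $\beta_2\eta=\beta\eta+2\delta\eta\in H^4(U)$ is the class of a cycle of codimension two.}

Since $K(G)\subset K(U)$, the class $\eta$ vanishes outside a reduced divisor $Y\subset U$. Choose a closed set $S\subset U$ of codimension at least $2$ such that $Y\setminus S$ is smooth. On $U\setminus S$, the class $\eta$ is the Gysin image of some $\xi\in H^1(Y\setminus S,\mu_p)$. Apply Kummer theory at the generic points of $Y$. After enlarging $S$, we find that $\xi$ lifts to $H^1(Y\setminus S,\mu_{p^2})$. Then $\eta$ lifts to $H^3(U\setminus S,\mu_{p^2}^{\otimes2})$, so $\beta_2\eta$ vanishes on $U\setminus S$. By purity, $\beta_2\eta$ is a combination of the classes of the components of $S$ of codimension two.

\step{2} A subvariety $T\subset U$ of codimension two has class $-c_2(\mathcal O_T)$ \cite[Example 15.3.1]{Fu}. The group $K_0(U)=K_0^G(V^\circ)$ is a quotient of $K_0^G(V)$, which is the Grothendieck group of $K$-representations of $G$ \cite{Th}. Therefore $\beta_2\eta$ is a linear combination of classes
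\begin{equation}\label{e:chern}
c_2(E),\qquad c_1(E)c_1(E'),
\end{equation}
where $E$ and $E'$ are irreducible $K$-representations of $G$.

\step{3} We pull back to $V^\circ/A$. Since $H^i(V^\circ)=H^i(K)$ for $i\le4$, we have
\[
H^4(V^\circ/A)=H^4(\Gamma_K\times A)=\bigoplus_j H^j(K)\otimes H^{4-j}(A).
\]
Let $\operatorname{pr}$ be the projection to $H^1(K)\otimes H^3(A)$. It commutes with $\sigma$, and
\[
\operatorname{pr}(\beta_2\eta)=2\delta\otimes\eta|_A .
\]
As $2\delta\ne0$, it remains to show that $\operatorname{pr}$ maps the classes (\ref{e:chern}) into $H^1(K)\otimes Q$.

\step{4} The Chern classes of a representation of $A$, viewed in $H^*(\Gamma_K\times A)$, are functorial in $A$. The third cohomology of the cyclic group $A/\ker\lambda$ is spanned by $\theta_\lambda$. So for a $K$-representation $E_0$ of $A/\ker\lambda$,
\begin{equation}\label{e:cyclic}
\operatorname{pr}(c_2(E_0)),\ \operatorname{pr}(c_1(E_0)^2)\ \in\ H^1(K)\otimes\theta_\lambda .
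\end{equation}

We have $c_1(E)=c_1(\det E)$. For one-dimensional $L$ and $L'$,
\[
2c_1(L)c_1(L')=c_1(L\otimes L')^2-c_1(L)^2-c_1(L')^2 .
\]
A character of $G$ restricts to a stable character of $A$. So (\ref{e:cyclic}) takes care of the classes $c_1(E)c_1(E')$.

Moreover, every irreducible $K$-representation of $A$ factors through a cyclic quotient. By the same formulas and the Whitney formula, for arbitrary $K$-representations $E_0$, $E_0'$ of $A$, the classes $\operatorname{pr}(c_2(E_0))$ and $\operatorname{pr}(c_1(E_0)c_1(E_0'))$ lie in $\sum_\lambda H^1(K)\otimes\theta_\lambda$.

\step{5} Let $E$ be an irreducible representation of $G$. By Clifford's theorem, $E|_A$ has either one or $p$ isotypic components.

If there is one, $E|_A$ factors through a cyclic quotient $A/\ker\lambda$ with $\ker\lambda$ normal in $G$. Then $\lambda$ is stable and (\ref{e:cyclic}) applies.

Otherwise $E|_A=\bigoplus_{i=0}^{p-1}\sigma^iE_0$. Because $p$ is odd,
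\[
c_2(E|_A)=N\Bigl(c_2(E_0)+\sum_{j=1}^{(p-1)/2}c_1(E_0)\,c_1(\sigma^jE_0)\Bigr).
\]
By Step 4, the projection of this class lies in $\sum_\lambda H^1(K)\otimes N\theta_\lambda$.\qed

\section{Proof of Theorems \ref{t:lambda} and \ref{t:module}}

{\it Proof of Theorem \ref{t:module}}. By Proposition \ref{p:obs} and Theorem \ref{t:nonzero}, it suffices to find an unramified $\eta\in H^3(G)$ with $\eta|_A\notin Q$.

\begin{case}\rm
Condition (i) holds.
\end{case}

Step 1. Let $t\notin\F_p$ be an eigenvalue of $\Lambda$. Put $k=\F_p(t)$ and $q=|k|=p^d$, so that $d\ge2$. Let $W$ be the ring of Witt vectors of $k$. Let $A_0=W/p^2W$, with $\sigma$ acting as $1+pt$, and put
\[
G_0=A_0\rtimes C,\qquad Z=pA_0 .
\]
The subgroup $Z$ is central and $G_0/Z$ is elementary abelian.

The $\F_p[\Lambda]$-module $\F_p^r$ maps onto $k$, with $\Lambda$ acting on $k$ as $t$. Any additive lift of this map is a surjection of modules $A_\Lambda\to A_0$. Since $A_0^\sigma=Z=NA_0$, every extension of $C$ by $A_0$ splits. Hence $A\to A_\Lambda\to A_0$ extends to a homomorphism $G\to G_0$. We first construct a class on $G_0$.

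\step{2} The group $k^\times\subset W^\times$ acts on $G_0$, by multiplication on $A_0$ and trivially on $C$. We say that a cohomology class with coefficients in $k$ or $W$ has {\it weight} $j$ if each $u\in k^\times$ pulls it back to $u^j$ times itself. Weights are taken modulo $q-1$. Passing to the part of a given weight is an exact operation.

The powers of the Frobenius automorphism form a $W/p^2W$-basis $\lambda_0,\ldots,\lambda_{d-1}$ of $H^2(A_0,W)=\Hom(A_0,W/p^2W)$, with $\lambda_i$ of weight $p^i$. Let $x_i\in H^1(A_0,k)$ be the homomorphism $\lambda_i$ modulo $p$. Let $y_i\in H^2(A_0,k)$ be the reduction of the class $\lambda_i$. Then $\tilde\beta x_i=p\lambda_i$, and $H^*(A_0,k)$ is the exterior algebra on the $x_i$ tensored with the polynomial algebra on the $y_i$. The element $\sigma$ acts trivially on this algebra. We extend $x_i$ to $G_0$ by $x_i(\sigma)=0$.

In the same way $H^*(Z,k)$ is generated by classes $u_i$ of degree one and $v_i=\beta u_i=y_i|_Z$. All of $x_i,y_i,u_i,v_i$ have weight $p^i$.

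A non-zero monomial of degree at most $3$ in these classes has $n_i\le2$ factors with index $i$. Its weight $\sum n_ip^i$ lies between $0$ and $q-1$, and $q\ge9$. By the uniqueness of expansions in base $p$, {\it such a monomial has weight $2$ only if it has exactly two factors, both with index $0$.}

Thus the weight $2$ part of $H^j(A_0,k)$ is zero for $j\le2$, and is $k\,x_0y_0$ for $j=3$. The Hochschild--Serre spectral sequence gives a unique class
\[
\eta_0\in H^3(G_0,k)\ \text{ of weight $2$ with }\ \eta_0|_{A_0}=x_0y_0 .
\]

\step{3} Let $\cor$ denote the corestriction from $A_0$ to $G_0$. We claim that
\begin{equation}\label{e:cor}
\beta\eta_0=\cor(y_0^2),\qquad\beta x_0=\cor(y_0).
\end{equation}

By Step 2 and the Bockstein sequence, $H^j(A_0,W)$ has no part of weight $2$ for $j\le3$. So restriction to $A_0$ is injective on the weight $2$ part of $H^4(G_0,W)$. The class $\tilde\beta\eta_0$ restricts to $p\lambda_0^2$. The class $\cor(\lambda_0^2)$ restricts to $\sum_{i=0}^{p-1}(1+pt)^{2i}\lambda_0^2=p\lambda_0^2$. Hence these two classes are equal.

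Similarly, restriction is injective on the weight $1$ part of $H^2(G_0,W)$, and both $\tilde\beta x_0$ and $\cor(\lambda_0)$ restrict to $p\lambda_0$. Reduction modulo $p$ gives (\ref{e:cor}).

\step{4} Let $m:Z\times G_0\to G_0$ be the multiplication map. By the statement on weights in Step 2,
\[
m^*\eta_0=1\otimes\eta_0+u_0\otimes\xi+a\,v_0\otimes x_0+b\,u_0v_0\otimes1
\]
for some $\xi\in H^2(G_0,k)$ and $a,b\in k$. On $Z\times A_0$ we have $m^*x_0=x_0$ and $m^*y_0=y_0+v_0$. This gives $a=1$ and $b=0$.

The component of $\beta m^*\eta_0$ in $H^2(Z,k)\otimes H^2(G_0,k)$ is therefore $v_0\otimes(\xi+\beta x_0)$. On the other hand, by (\ref{e:cor}),
\[
m^*\beta\eta_0=\cor_{Z\times A_0}^{Z\times G_0}\bigl((y_0+v_0)^2\bigr)=1\otimes\beta\eta_0+2v_0\otimes\beta x_0 .
\]
It follows that $\xi=\beta x_0$, that is,
\[
m^*\eta_0=1\otimes\eta_0+u_0\otimes\beta x_0+\beta u_0\otimes x_0 .
\]
By (\ref{e:bock}), the last two terms cancel in the cohomology of any field $F\supset K$. Hence
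\begin{equation}\label{e:twist}
(\varphi\rho)^*\eta_0=\rho^*\eta_0\quad\text{for all homomorphisms }\rho:\Gamma_F\to G_0,\ \varphi:\Gamma_F\to Z .
\end{equation}

\step{5} We show that $\rho^*\eta_0$ has residue zero for every local homomorphism $\rho:\Gamma_F\to G_0$. Let $h$ generate the image of inertia.

(a) Suppose $h\in Z$. Since $\zeta_p\in F$, there is a homomorphism $\varphi:\Gamma_F\to Z$ such that $\varphi\rho$ is trivial on inertia. Apply (\ref{e:twist}).

(b) Suppose $h\in A_0\setminus Z$. Since $t\notin\F_p$, the normalizer of $\langle h\rangle$ is $A_0$. By (\ref{e:tame}), $\rho$ takes its values in $A_0$. Under the identification of $x_i$ with $y_i$, the classes $\theta_\lambda$ on $A_0$ span the symmetric tensors. So $x_0y_0$ is a $k$-linear combination of them, and $\rho^*\eta_0=0$ by Lemma \ref{l:theta}.

(c) Suppose $h\notin A_0$. The centralizer of $h$ is $\langle h\rangle Z$. The map $e\mapsto ehe^{-1}h^{-1}$ sends $A_0$ onto $Z$, and $h^p\in Z$. So there is an $e\in A_0$ with $ehe^{-1}=h^{1+p}$. We obtain a homomorphism
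\[
\Pi=\Z_p\rtimes(1+p\Z_p)\longrightarrow G_0,\qquad(i,(1+p)^j)\longmapsto h^ie^j .
\]
The Kummer cocycle of a uniformizer $\pi$, together with $\chi$, defines a homomorphism $\Gamma_F\to\Pi$. Let $\rho_1:\Gamma_F\to G_0$ be the composite. With a suitable identification of $\varprojlim\mu_{p^n}$ with $\Z_p$, it agrees with $\rho$ on inertia.

By (\ref{e:tame}), $\varphi(\gamma)=\rho(\gamma)\rho_1(\gamma)^{-1}$ lies in $\langle h\rangle Z$. Modulo $Z$, the map $\varphi$ is an unramified character with values in $\langle h\rangle Z/Z\cong\F_p$. It is thus the Kummer character of a unit $w$. After replacing $\pi$ by $w\pi$, the map $\varphi$ takes its values in $Z$, and is then a homomorphism. By (\ref{e:twist}), $\rho^*\eta_0=\rho_1^*\eta_0$. This class is zero, because $\Pi$ has cohomological dimension $2$.

\step{6} Expand $\eta_0$ in an $\F_p$-basis of $k$, and choose a coordinate whose restriction to $A_0$ is not zero. Let $\eta$ be its pull-back to $G$. By Step 5, $\eta$ is unramified.

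Put $X=\Hom(A_\Lambda,\Q/\Z)\otimes\F_p$. The map $\lambda\otimes\mu\mapsto(p\lambda)\,y_\mu$ embeds $X\otimes X$ in $H^3(A_\Lambda)$. The characters of $A_0$ give a subspace $X_0\subset X$ of dimension $d\geq 2$, irreducible under $\Lambda$. The restriction of $\eta$ to $A_\Lambda$ is a non-zero element of $X_0\otimes X_0$.

Now restrict $Q$ to $A_\Lambda$. The classes $N\theta_\lambda$ go to zero, since $\sigma$ acts trivially on $H^*(A_\Lambda)$. Let $\lambda$ be stable, and put $\mu=\lambda|_{A_\Lambda}$. Then $\theta_\lambda$ restricts to $\theta_\mu$ or to $0$. If $p\mu=0$, then $\mu$ is divisible by $p$, and so $\theta_\mu=0$. If $\mu$ has order $p^2$, its image in $X$ is an eigenvector of $\Lambda$.

So $Q$ restricts into $X_1\otimes X_1$, where $X_1$ is the sum of the eigenspaces of $\Lambda$ in $X$. Since $X_0\cap X_1=0$, we get $\eta|_A\notin Q$.

\begin{case}\rm
Condition (ii) holds.
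\end{case}

Step 1. Here $p=3$, and we have the identities
\begin{equation}\label{e:three}
3\sigma=N-D^2,\qquad N^2=3N,\qquad ND=0 .
\end{equation}
Choose a character $\omega$ of $A$ which vanishes on $NA+D^3A$ but not on $D^2g$. Put $\psi=\omega\circ D$ and $\phi=\omega\circ D^2$. Then $\phi\ne0$, $\phi\circ D=0$ and $3\omega=-\phi$. So $\phi$ and $\psi$ are independent characters of order $3$.

The subgroup $B=\ker\phi\cap\ker\psi$ is normal in $G$. It contains $\sigma^3$, because $\sigma^3\in\ker D$. Hence $H=G/B=(A/B)\rtimes C$ is the non-abelian group of order $27$ and exponent $3$. Its center is the kernel of $\phi$ in $A/B$.

The cocycle $\frac12(\phi\otimes\psi-\psi\otimes\phi)$ on $A/B$ is invariant under $\sigma$, so it extends to $H$. We get $\kappa\in H^2(H)$ with restriction $\phi\psi$. Let $\eta$ be the inflation of $\beta\kappa$ to $G$. On $A$ we have $\beta\phi=0$, since $\phi$ is divisible by $3$. Thus
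\[
\eta|_A=-\phi\,\beta\psi=-\phi\,y_\psi .
\]

\step{2} We show that $\eta$ is unramified. Let $\rho:\Gamma_F\to G$ be a local homomorphism, and let $h$ generate the image of inertia. By (\ref{e:bock}), $\rho^*\eta=-2\delta\,\rho^*\kappa$. So we may assume that $\delta\ne0$ in $H^1(F)$, which means that $\chi(\Gamma_F)=1+3\Z_3$.

(a) Suppose $\rho$ takes its values in $A$. Then $\delta\,\rho^*\phi=-\rho^*\beta\phi=0$, so $\rho^*\eta=0$.

(b) Suppose $h\in A$ and the image of $\rho$ is not in $A$. By (\ref{e:tame}), $Dh=3jh$ for some integer $j$. Then $\phi(h)=\psi(Dh)=0$ and $\psi(h)=\omega(Dh)=-j\phi(h)=0$. So $\Gamma_F\to H$ is trivial on inertia, and the residue is zero.

(c) Suppose $h\notin A$, and let $\bar h$ be its image in $H$. By (\ref{e:tame}), $\Gamma_F$ maps to the centralizer of $\bar h$, which is the product of $\langle\bar h\rangle$ and the center of $H$. Let $\xi_1,\xi_2\in H^1(F)$ be the two coordinates. Explicitly, $\xi_2(\gamma)=\psi(e)$ if $\rho(\gamma)=h^ie$ with $e\in A$.

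If $\chi(\gamma)=1$, then $e$ commutes with $h$, so $De=0$ and $\xi_2(\gamma)=0$. Hence $\xi_2$ factors through $\chi$ and is a multiple of $\delta$. The class $\rho^*\kappa$ is a combination of $\xi_1\xi_2$, $\beta\xi_1$ and $\beta\xi_2$, all of which lie in $\delta H^1(F)$. Since $\delta^2=0$, we get $\rho^*\eta=0$.

\step{3} Define elements of $A$ by
\[
a=g-Dg,\qquad b=Dg+N^2g_2,\qquad z=D^2g=Db .
\]
From (\ref{e:three}) and condition (ii) we find that
\[
3\sigma g=D^2(g_1-g),\qquad 3Dg=-Dz,\qquad Dz=9Ng_2 ,
\]
and that $3z=0$, $3Ng=0$, $9g=0$ and $3b=0$. In particular, $9a=0$ and $3a\in D^2A$.

Consider the homomorphism $\Z\times\Z/3\to A$ sending the two generators to $a$ and $b$. Pull a class of $H^3(A)$ back along it and take the component in $H^1(\Z)\otimes H^2(\Z/3)$. This defines a linear form $f:H^3(A)\to\F_3$ with
\[
f(x\,y_\lambda)=x(a)\,\lambda(b)\qquad(x\in H^1(A)).
\]
We have $\phi(a)=\psi(b)=\omega(z)\ne0$, so $f(\eta|_A)\ne0$. It remains to prove that $f(Q)=0$.

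\step{4} If $\lambda$ has order at least $27$, then $x_\lambda$ kills every $\sigma^ia$. In that case $f(\theta_\lambda)=f(N\theta_\lambda)=0$.

Let $\lambda$ have order $3$ or $9$, and write $x=x_\lambda$. Both $\lambda$ and $x$ kill $Dz\in9A$. For $i=0,1,2$ we have
\[
\lambda(\sigma^ib)=\lambda(b)+i\lambda(z),\qquad x(\sigma^ia)=x(g)+(i-1)x(Dg)+\bigl(\tbinom i2-i\bigr)x(z).
\]
Multiplying and summing over $i$, we obtain in $\F_3$
\[
f(N\theta_\lambda)=x(z)\lambda(b)+2x(Dg)\lambda(z).
\]
If $\lambda$ has order $3$, then $x=\lambda$ and $\lambda(b)=\lambda(Dg)$, so the sum is zero. If $\lambda$ has order $9$, then $x(z)=\lambda(3z)=0$ and $x(Dg)=-\lambda(Dz)=0$, so again the sum is zero.

Suppose finally that $\lambda$ is stable, so that $\lambda\circ D$ is a multiple of $3\lambda$. If $\lambda$ has order $3$, then $\lambda(b)=\lambda(Dg)=0$. If $\lambda$ has order $9$, then $\lambda\circ D^2=0$, so $x(a)=\lambda(3a)=0$. In both cases $f(\theta_\lambda)=0$.\qed

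{\it Proof of Theorem \ref{t:lambda}}. Necessity is a special case of Theorem \ref{t:module}. Conversely, let $\Lambda$ be diagonalizable over $\F_p$. Then $A_\Lambda$ is a direct sum of submodules $A_i$, each cyclic of order $p^2$.

We use Saltman's lifting criterion \cite[Theorem 3.12]{Sa3}. It suffices to show that, for a local $K$-algebra $R$ with residue field $F$, every $G_\Lambda$-torsor over $F$ lifts to $R$. The induced $C$-torsor lifts, by Theorem \ref{t:sa} and the same criterion. Let $\mathcal A_i$ be the twist of $A_i$ by such a lift. It is enough to prove that $H^1(R,\mathcal A_i)\to H^1(F,\mathcal A_i)$ is onto for each $i$.

The fundamental group of $\operatorname{Spec}R$ acts on the Cartier dual of $\mathcal A_i$ through a subgroup $\Delta$ of $(\Z/p^2)^\times$, which is cyclic. Map a permutation $\Delta$-lattice onto this dual, surjectively on the fixed points of every subgroup. The kernel is coflabby. Since $\Delta$ is cyclic, the kernel is a direct summand of a permutation lattice \cite{EM}.

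Dually, we get an exact sequence $1\to\mathcal A_i\to T_0\to T_1\to1$, in which $T_0$ is a quasi-trivial torus and $T_1$ is a direct factor of one. The maps $T_1(R)\to T_1(F)\to H^1(F,\mathcal A_i)$ are then surjective, and their composite factors through $H^1(R,\mathcal A_i)$.\qed

\begin{remark}\rm
The unramified Brauer group does not detect the group $G_0$ of Case 1. Let $K$ be as in Section 2. An unramified Brauer class of $K(G_0)$ vanishes over $\overline K$, by Theorem \ref{t:ka1}. Up to a constant it therefore comes from $H^1(K,\Hom(G_0,\mu_p))$, and has the form $\sum_i\xi_i\alpha_i$ with $\xi_i\in H^1(G_0)$ and $\alpha_i\in H^1(K)$. Evaluate it on the homomorphism $\rho_1$ of Step 5(c), with $F=K((\pi))$. The residue $\sum_i\xi_i(h)\alpha_i$ must vanish. Since the elements $h\notin A_0$ generate $G_0$, the class is constant.
\end{remark}

\section{Proof of Theorem \ref{t:main}}

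Call an indecomposable module {\it exceptional} if it satisfies neither condition (i) nor condition (ii) of Theorem \ref{t:module}. Both conditions pass from a direct summand to the whole module. So if $G\in\mathcal G_n$ and $K(G)$ is retract rational for some $K$ satisfying $(*)$, then $G$ is defined by a pair $(A,\varepsilon)$ in which $A$ is a direct sum of exceptional modules. We compare the number of these pairs with $|\mathcal G_n|$.

\setcounter{case}{0}
\begin{case}\rm
$p\ge5$.
\end{case}

Step 1. Let $r\ge2$ and $\Lambda\in GL_r(\F_p)$. An element of $G_\Lambda$ outside $A_\Lambda$ has a centralizer of order $p^{r+1}<p^{2r}$. So $A_\Lambda$ is the only abelian subgroup of index $p$. Hence $G_\Lambda$ determines $\Lambda$ up to conjugacy and multiplication by an element of $\F_p^\times$.

There are $(p-1)p^{r-1}$ possible characteristic polynomials. We obtain at least $p^{r-1}$ groups $G_\Lambda$ of order $p^{2r+1}$. By the Krull--Schmidt theorem we also obtain at least $p^{r-1}$ groups $G_\Lambda\times\Z/p$ of order $p^{2r+2}$. Therefore
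\begin{equation}\label{e:lower}
|\mathcal G_n|\ge p^{n/2-2}\qquad(n\ge5).
\end{equation}

\step{2} Put $R_0=\max\{2,p^{1/3}\}$; note that $R_0<\sqrt p$. There are $2^{n-1}$ string modules of order $p^n$. The number of band modules of order $p^n$ and period at least $3$ is at most
\[
\sum_{m\mid n,\ m\ge3}2^mp^{n/m}\le n\max\{8p^{n/3},\,2^np\},
\]
because $2^mp^{n/m}$ is a convex function of $m$. An exceptional band module of period $2$ is $A_\Lambda$ with $\Lambda$ a Jordan block over $\F_p$. There are fewer than $p$ of these of any given order.

By Theorem \ref{t:nr}, the number of exceptional modules of order $p^n$ is $O(nR_0^n)$. Lemma \ref{l:count} and (\ref{e:lower}) now give (1), for any $c>R_0/\sqrt p$.

\step{3} To prove (2), write an arbitrary finite module as $A_\Lambda\oplus A'$, where $\Lambda$ is invertible and no summand of $A'$ is a band module of period $2$. We have $H^2(C,A_\Lambda)=0$.

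The number of conjugacy classes of $GL_r(\F_p)$ is $O(p^r)$, since its generating function is $\prod_{i\ge1}(1-z^i)/(1-pz^i)$ \cite{FF}. By the estimates of Step 2 and Lemma \ref{l:count}, the number of pairs $(A',\varepsilon)$ with $|A'|=p^j$ is $O(R^j)$ for some $R<\sqrt p$. Summing over $2r+j=n-1$, we find that $|\mathcal G_n|=O(p^{n/2})$.

If $\zeta_{p^2}\in K(\zeta_p)$, then Theorem \ref{t:ka1} applies to all the groups constructed in Step 1. There are at least $p^{n/2-2}$ of them in $\mathcal G_n$ for $n\geq5$. This proves (2).

\begin{case}\rm
$p=3$.
\end{case}

Step 1. There are $2^{n-2}$ pairwise non-isomorphic string modules $M$ of order $3^{n-1}$. For all but one of them, the group $M\rtimes C$ is non-abelian. A non-abelian $3$-group has at most four abelian subgroups of index $3$, and each quotient has two generators. Hence $|\mathcal G_n|\ge(2^{n-2}-1)/8$.

\step{2} Let $M$ be a string module or a band module such that $w_1\cdots w_{m-1}$ contains the nine consecutive letters
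\begin{equation}\label{e:word}
N\,N\,N\,D\,D\,D\,N\,D\,D .
\end{equation}
Let $f_0,\ldots,f_9$ be the ten consecutive generators linked by these letters. For a band module, take the first entry of each row. By (\ref{e:string}),
\[
Nf_6=f_7=D^2f_9,\qquad D^3f_6=f_3=N^3f_0 .
\]
Send $f_6,f_5,f_4$ to $1,D,D^2$, and all other generators to $0$. This respects the relations, and defines a homomorphism from $M$ to
\[
\Z_3[C]/(N,D^3)=\Z_3[\zeta_3]/(\zeta_3-1)^3 .
\]
It kills $NM+D^3M$ but not $D^2f_6$. So $M$ satisfies condition (ii), with $g=f_6$, $g_1=f_9$ and $g_2=f_0$.

\step{3} Put $R_0=(2^9-1)^{1/9}$, so that $\sqrt3<R_0<2$. Cutting a word into blocks of nine letters, we see that the number of words of length $m$ avoiding (\ref{e:word}) is $O(R_0^m)$. By Step 2 and Theorem \ref{t:nr}, the number of exceptional modules of order $3^n$ is
\[
O\Bigl(R_0^n+\sum_{m\mid n,\ m\ge2}R_0^m\,3^{n/m}\Bigr)=O(nR_0^n).
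\]
Lemma \ref{l:count} and Step 1 give (1), for any $c>R_0/2$.\qed

\end{document}
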